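\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\red}{\mathrm{red}}

\title{Compact geometric mirrors and periods of\\ Calabi-Yau supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the super Landau-Ginzburg mirror of a complete intersection in a
toric supervariety has a smooth Calabi-Yau compactification. When the
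super-first Chern class vanishes, we construct a smooth projective Calabi-Yau
supermanifold with the same periods and the correct superdimension. No nef
partition or crepant resolution is needed. We also determine all period
systems of compact Calabi-Yau supermanifolds of a given superdimension.
\end{abstract}

\section{Introduction}

The mirror of an abelian gauged linear sigma model is a Landau-Ginzburg theory
\cite{HV}. Turning that theory into a smooth compact geometry takes further
hypotheses. The mirror complete intersections of Batyrev and Borisov require a
nef partition \cite{BB}, and they need not have crepant resolutions. For Fano
targets, one asks instead for a Calabi-Yau compactification of the
Landau-Ginzburg model, and the usual procedure again depends on a crepant
resolution \cite{Prz}.

Sethi \cite{Sethi} proposed that mirror symmetry should include supermanifolds.
He added fermion bilinears to the equation of a hypersurface and related the
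result to residues of forms with higher-order poles. Schwarz \cite{Schwarz}
compared the A-models of superspaces and of complete intersections. Aganagic
and Vafa \cite{AV} then derived the super Landau-Ginzburg mirror of a toric
superspace. In examples, a Lagrange multiplier allowed them to read off a
hypersurface; see also \cite{Ahn,Belhaj}.

Garavuso, Katzarkov, Kreuzer and Noll \cite{GKKN} wrote down the mirror periods
for complete intersections in general toric supervarieties. They obtained a
compact geometric mirror in the case of one Calabi-Yau hypersurface and gauge
group $U(1)$. Their construction assumes that certain invertible matrices of
nonnegative integers exist. It leads to an equation with negative powers of the
coordinates, whose zero locus is assumed to have a crepant resolution. In the
general toric case, their mirror is a noncompact super Landau-Ginzburg model.

There is also related mathematical work. Batyrev \cite{Bat} developed the Hodge
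theory of hypersurfaces in tori. Reichelt and Sevenheck \cite{RS} matched the
ambient quantum $\mathcal D$-module of a nef complete intersection in a toric
manifold with the intersection cohomology of a partially compactified mirror.
Periods of supermanifolds are discussed in \cite{Witten}. Polishchuk and
Vaintrob \cite{PV} proved a bound, conjectured by Kontsevich, on their position
in the Hodge filtration.

In this paper, we will remove the hypotheses of \cite{GKKN} just mentioned. We
will prove the following.
\begin{enumerate}
\item[(i)] The super Landau-Ginzburg mirror of a complete intersection in a
toric supervariety is an open subset of a smooth Calabi-Yau supermanifold on
which the superpotential is proper. The super-first Chern class may have any
sign (Theorem \ref{compactification}).
\item[(ii)] If that class vanishes, the super Landau-Ginzburg periods span the
same space as the periods of a family of smooth projective Calabi-Yau
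supermanifolds of the original superdimension (Theorem \ref{mirror}).
\item[(iii)] The period systems of compact Calabi-Yau supermanifolds of
superdimension $w$ are exactly those of algebraic sections of $F^pH^N$, with
$2p-N=w$, in families of ordinary projective $N$-folds (Theorem \ref{periods}).
\end{enumerate}
The observation behind (i) and (ii) is that the coefficient of one of Sethi's
bilinears can absorb all zeros of the volume form. An arbitrary resolution can
then be used in place of a crepant one. Our notion of mirror is equality of
periods, as in \cite{AV,GKKN}. We make no claim about Hodge diamonds or about
equivalence of conformal field theories.

In Section \ref{Hyper}, we will make this observation precise. In Sections
\ref{Toric}, \ref{Geometry} and \ref{Relations}, we will prove (i), (ii) and
(iii), respectively. The Appendix contains the facts about nilpotent thickenings
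which are used for (iii).

\section{\label{Hyper}Hypersurface in a split supermanifold}

Consider a smooth complex algebraic supermanifold $M$ of dimension $d|2c$. Its
\emph{superdimension} is $d-2c$. We call $M$ \emph{compact} if $M_\red$ is
projective, and \emph{projective} if, in addition, an ample line bundle on
$M_\red$ extends to $M$. We call $M$ \emph{Calabi-Yau} if its Berezinian
$\Ber_M$ has a nowhere vanishing section $\Omega$. The symbol $\doteq$ denotes
equality up to a nonzero numerical constant, which can be absorbed into
$\Omega$.

Let $M$ be compact. The inclusion of the constants, in the analytic topology,
gives a ring homomorphism
\[
\iota: H^*(M_\red,\C)\longrightarrow H^*(M,\cO_M).
\]
By the exponential sequence, $\iota$ kills the first Chern class of every line
bundle on $M$. The sheaf $\Ber_M$ is dualizing \cite{BHP}, so a class
$\beta\in H^j(M,\Ber_M)$ defines
\begin{equation}\label{class}
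[\beta]\in H_{d-j}(M_\red,\C),\qquad [\beta](a)=\Tr\big(\beta\,\iota(a)\big).
\end{equation}
The \emph{periods} of a homology class are its values on integral cohomology
classes. The periods of $[\Omega]$ are the integrals of $\Omega$ over cycles;
see \cite[Section 5.3.1]{Witten} and \cite[Proposition 2.3]{PV}. We use the same
notation for a nilpotent thickening of an ordinary variety, with its dualizing
sheaf in place of $\Ber_M$.

Now let $D=\{F=0\}$ be a smooth divisor in a smooth variety $Y$, and let
$L=\cO(D)$. The thickening $D_c=\{F^{c+1}=0\}$ has dualizing sheaf
$\cK=(K_Y\otimes L^{c+1})|_{D_c}$. Fix $c\ge1$, a line bundle $A$ on $Y$, and a
section $g\in H^0(D_c,A)$. Form the split supermanifold over $Y$ with odd
coordinates $\eta_1,\dots,\eta_c$ valued in $L$, $\gamma_1$ valued in $A^{-1}$,
and $\gamma_2,\dots,\gamma_c$ valued in $\cO_Y$. In it, define
\begin{equation}\label{Mg}
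M(g)=\{F+\Theta=0\},\qquad
\Theta=g\,\eta_1\gamma_1+\sum_{a=2}^c\eta_a\gamma_a .
\end{equation}

\begin{lemma}\label{absorb}
The supermanifold $M(g)$ is well defined and smooth of dimension $\dim D\,|\,2c$,
with reduced space $D$. Its projection to $Y$ factors through a map
$\pi:M(g)\to D_c$. Moreover,
\[
\Ber_{M(g)}=\pi^*(\cK\otimes A^{-1}),\qquad \Tr_\pi(\pi^*\sigma)\doteq g\sigma
\]
for local sections $\sigma$ of $\cK\otimes A^{-1}$.
\end{lemma}

\begin{proof}
Lift $g$ locally to $Y$ and put $G=F+\Theta$. We have $\Theta^{c+1}=0$ and
$\eta_1\gamma_1\Theta^c=0$. Expanding $F^{c+1}=(G-\Theta)^{c+1}$ therefore gives
\[
F^{c+1}\in(G),\qquad \eta_1\gamma_1F^{c+1}\in(G^2).
\]
The first relation gives $\pi$. The second shows that changing the lift changes
neither the ideal $(G)$ nor the identification of the normal bundle with $L$.
The hypersurface is smooth because $G$ reduces to $F$.

The ambient Berezinian is the pullback of $K_Y\otimes L^c\otimes A^{-1}$, so
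adjunction gives the formula for $\Ber_{M(g)}$. Locally, $\pi^*\sigma$ is the
residue of $\sigma\,dy\,D\eta\,D\gamma/G$, where $y$ denotes coordinates on $Y$.
Its trace is the polar part of the Berezin integral
\[
\int\frac{\sigma\,dy\,D\eta\,D\gamma}{F+\Theta}
=\int\sum_{j=0}^c\frac{(-\Theta)^j}{F^{j+1}}\,\sigma\,dy\,D\eta\,D\gamma
=\pm\,c!\,\frac{g\sigma\,dy}{F^{c+1}} . \qedhere
\]
\end{proof}

We will use two cases of the lemma. In the statements about homology classes,
$Y$ is projective.
\begin{enumerate}
\item[(a)] Take $A=K_Y\otimes L^{c+1}$ and $g=\omega\in H^0(D_c,\cK)$. Then
$M(\omega)$ is Calabi-Yau with $\Omega=\pi^*1$, \emph{whatever the zeros of
$\omega$}, and $[\Omega]\doteq[\omega]$. If $\omega$ is a top form on $Y$ with a
pole of order at most $c+1$ along $D$, this class is Poincar\'e dual to the
Leray residue of $\omega$, up to a constant.
\item[(b)] Take $A=\cO_Y$ and $g=1$. Then each $\ell\in H^j(D_c,\cK)$ gives a
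class $\pi^*\ell\in H^j(M(1),\Ber)$ with $[\pi^*\ell]\doteq[\ell]$.
\end{enumerate}

\section{\label{Toric}Complete intersection in a general toric supervariety}

Consider a $U(1)^k$ gauged linear sigma model for a complete intersection in a
toric supervariety. In the mirror period, an equation of multidegree $s$ has the
same effect as a fermion of charge $s$ \cite[Section 7]{GKKN}. We therefore list
the degrees of the equations among the fermionic charges. There are then $m>k$
bosonic charges $Q_i\in\Z^k$ and $n\ge1$ fermionic charges $q_a\in\Z^k$. The
target has superdimension $m-n-k$ and super-first Chern class
\[
c_1=\sum_{i=1}^mQ_i-\sum_{a=1}^nq_a .
\]
We take the gauge group to act effectively, so that the charges generate $\Z^k$.
We also assume that the bosonic quotient is compact, i.e.\ that there is
$\nu\in\mathbf R^k$ with $Q_i\cdot\nu>0$ for all $i$. This holds for the positive
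charges of \cite{GKKN}.

Put $r=m+n-k$. The super Landau-Ginzburg mirror \cite{AV,GKKN} is
$T_t\times\C^{0|2n}$, where $T_t$ is the $r$-dimensional torus
\[
T_t=\Big\{(y,v)\in(\C^*)^{m+n}\ \Big|\
\prod_iy_i^{Q_{Ai}}\prod_av_a^{-q_{Aa}}=e^{-t_A},\ A=1,\dots,k\Big\}.
\]
Its superpotential and measure are
\[
W=W_0+\sum_av_a\eta_a\gamma_a,\qquad W_0=\sum_iy_i+\sum_av_a,\qquad
\mu=\dlog x\,D\eta\,D\gamma,
\]
where $\dlog x$ is the invariant volume form in torus coordinates $x$.

The functions $y_i$ and $v_a$ are multiples of monomials $x^{u_i}$ and
$x^{w_a}$, with coefficients monomial in $e^{-t}$. The exponents generate $\Z^r$
and satisfy $\sum_i(Q_i\cdot\nu)u_i=\sum_a(q_a\cdot\nu)w_a$. Hence the exponent
of $v_1\cdots v_n$ is
\begin{equation}\label{positive}
\sum_aw_a=\sum_i\epsilon\,(Q_i\cdot\nu)\,u_i+\sum_a(1-\epsilon\,q_a\cdot\nu)\,w_a .
\end{equation}
For small $\epsilon>0$, all coefficients on the right are positive, and their
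sum is $n+\epsilon\,c_1\cdot\nu$.

Up to translation in the torus, varying $t$ gives all nonzero choices of the
coefficients of $W_0$. By Bertini's theorem, for $e^{-t}$ in a dense Zariski open
set, the truncation of $W_0$ to any face of its Newton polytope defines a smooth
or empty hypersurface in the torus. We call such $t$ \emph{general}.

For a lattice polytope $\Delta$ of full dimension, let $Y_\Delta$ be a smooth
projective toric variety whose fan refines the normal fan of $\Delta$. A Laurent
polynomial $F$ with Newton polytope $\Delta$ is a section of a line bundle $L$ on
$Y_\Delta$. Along the toric divisor with primitive generator $\rho$, the form
$x^u\dlog x/F^j$ has order
\begin{equation}\label{order}
\langle u,\rho\rangle-j\min_\Delta\langle\,\cdot\,,\rho\rangle-1 .
\end{equation}
This is nonnegative if $u$ is an interior lattice point of $j\Delta$.

\begin{theorem}\label{compactification}
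For any $c_1$ and general $t$, the mirror $T_t\times\C^{0|2n}$ is a dense open
subset of a smooth Calabi-Yau supermanifold $\mathcal N_t$ such that $W$ extends
to a projective morphism $\mathcal N_t\to\C$ and $\mu$ extends to a nowhere
vanishing section of the Berezinian.
\end{theorem}

\begin{proof}
Let $\Delta$ be the convex hull of $0$, the $u_i$ and the $w_a$. Let $\lambda$ be
the coordinate on $\C$, and let $D\subset Y=Y_\Delta\times\C$ be the zero divisor
of $F=W_0-\lambda$. Over each torus orbit, $F$ restricts to its truncation to a
face of $\Delta$. If the face contains $0$, then $\partial_\lambda F\ne0$. If it
does not, the truncation defines a smooth or empty hypersurface because $t$ is
general. Thus $D$ is smooth.

Add the origin to (\ref{positive}) with coefficient
$1-\epsilon\,c_1\cdot\nu>0$. This shows that $\sum_aw_a$ is interior to
$(n+1)\Delta$. By (\ref{order}),
\[
\omega=\frac{v_1\cdots v_n\,\dlog x\wedge d\lambda}{F^{n+1}}
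\]
is a section of $K_Y\otimes L^{n+1}$. Let $\mathcal N_t=M(\omega)$, with $c=n$. It
is smooth and Calabi-Yau by Lemma \ref{absorb}, and
$\lambda:\mathcal N_t\to\C$ is projective. Over the open torus,
\[
\Omega=\Res\frac{\dlog x\,d\lambda\,D\eta\,D\gamma}
{W_0-\lambda+v_1\cdots v_n\,\eta_1\gamma_1+\sum_{a\ge2}\eta_a\gamma_a}.
\]
Replace $\eta_1$ by $\eta_1/(v_2\cdots v_n)$, and $\eta_a$ by $v_a\eta_a$ for
$a\ge2$. This substitution has Berezinian $1$ and turns the denominator into
$W-\lambda$. Solving for $\lambda$ identifies this part of $\mathcal N_t$ with
$T_t\times\C^{0|2n}$, with $\lambda=W$ and $\Omega=\pm\mu$. It is dense because
$D$ has no component in the toric boundary.
\end{proof}

\section{\label{Geometry}Geometrical interpretation}

Consider now the case $c_1=0$. After the Berezin integration, the super
Landau-Ginzburg periods are
\begin{equation}\label{LG}
\Pi(t)=\int_\Gamma v_1\cdots v_n\,e^{-W_0}\,\dlog x ,
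\end{equation}
where $\Gamma$ is a flat family of rapid decay cycles in $T_t$. By \cite{Hien},
rapid decay homology is dual to the twisted de Rham cohomology
\[
\mathcal H=H^r\big(T_t,(\Omega^\bullet,\,d-dW_0\wedge)\big).
\]
Over a dense open set of parameters, the functions (\ref{LG}) are thus the values
of flat linear functionals on the class of $v_1\cdots v_n\,\dlog x$ in
$\mathcal H$.

\begin{theorem}\label{mirror}
Suppose that $c_1=0$. Over a dense Zariski open set of values of $e^{-t}$, there
is an algebraic family $(\widetilde M_t,\Omega_t)$ of smooth projective
Calabi-Yau supermanifolds of superdimension $m-n-k$ whose periods span the same
space of functions of $t$ as the periods (\ref{LG}). If $n\ge2$, its dimension is
$m+n-k-2\,|\,2n-2$.
\end{theorem}

\begin{proof}
Assume first that $n\ge2$, so that $r\ge3$.

\emph{Step 1: construction.} Since $c_1=0$, there is a homomorphism $\Z^r\to\Z$
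sending every $u_i$ and $w_a$ to $1$. We may therefore write
$T_t=T_0\times\C^*_\tau$ and
\[
W_0=\tau F,\qquad v_1\cdots v_n=\tau^n\phi,
\]
where $F$ is a Laurent polynomial and $\phi$ is a monomial on $T_0$. From now on,
$x$ denotes coordinates on $T_0$. The Newton polytope $\Delta$ of $F$ has
dimension $r-1$. For general $t$, the divisor $D=\{F=0\}\subset Y_\Delta$ is
smooth and transverse to the toric strata.

The coefficients in (\ref{positive}) now sum to $n$, so the exponent of $\phi$ is
interior to $n\Delta$. By (\ref{order}), $\omega=\phi\,\dlog x/F^n$ is a section
of $K_{Y_\Delta}\otimes L^n$. With $c=n-1$, put
\begin{equation}\label{Mtilde}
\widetilde M_t=M(\omega)
=\Big\{F+\omega\,\eta_1\gamma_1+\sum_{a=2}^{n-1}\eta_a\gamma_a=0\Big\}.
\end{equation}
By Lemma \ref{absorb}, this is a smooth projective Calabi-Yau supermanifold of
dimension $r-2\,|\,2n-2$. Up to a constant, its periods are those of
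$\sigma=\Res\omega\in H^{r-2}(D,\C)$.

\emph{Step 2: removing the boundary.} Let $Z=D\cap T_0$, and let $D_\rho$ be the
intersections of $D$ with the toric divisors. Let $H^\circ\subset H^{r-2}(D)$ be
the common kernel of the restrictions to the $D_\rho$. The holomorphic top form
$\omega$ restricts to zero on each toric divisor minus $D$, and residues commute
with transverse restriction. Hence $\sigma\in H^\circ$.

The kernel of $H^{r-2}(D)\to H^{r-2}(Z)$ is the sum of the Gysin images from the
$D_\rho$ \cite[Corollaire 8.2.8]{Del}. It is therefore the orthogonal complement
of $H^\circ$. Some combination of the $D_\rho$ is ample, so $H^\circ$ is a Hodge
substructure of the primitive cohomology. By the Hodge-Riemann relations, it meets
its orthogonal complement in zero. Thus $H^\circ$ embeds in $H^{r-2}(Z)$, with
image pure of weight $r-2$.

\emph{Step 3: restoring $\tau$.} For forms $\psi$ on $T_0$, the map
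\[
\tau^j\,d\tau\wedge\psi\longmapsto j!\,\Res\frac{\psi}{F^{j+1}}
\]
identifies the degree $r$ cohomology of $d-d(\tau F)\wedge$ on $T_0\times\C$ with
$H^{r-2}(Z)$, compatibly with the Gauss-Manin connections \cite{DMSS}. The form
$\tau^{n-1}\phi\,d\tau\wedge\dlog x$ in (\ref{LG}) is regular at $\tau=0$, and it
maps to $(n-1)!\,\sigma|_Z$.

The Gysin sequence of the divisor $\tau=0$ now reads
\begin{equation}\label{Gysin}
H^{r-2}(T_0)\longrightarrow H^{r-2}(Z)\longrightarrow\mathcal H .
\end{equation}
The first map is restriction, up to sign. Indeed, for closed $\psi$, the twisted
differential of $\psi\wedge d\tau/\tau$ is $\pm\,d\tau\wedge dF\wedge\psi$, which
maps to $\pm\psi|_Z$. The image of this map is pure of weight $2(r-2)\ne r-2$, so
it meets $H^\circ$ in zero.

We have obtained flat embeddings of $H^\circ$ in both $H^{r-2}(D)$ and
$\mathcal H$, and the second sends $\sigma$ to a nonzero constant multiple of the
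class in (\ref{LG}). Flat functionals on $H^\circ$ extend locally to both bundles.
The two spaces of periods therefore agree.

\emph{Step 4: the case $n=1$.} Add a decoupled $U(1)$ factor with bosonic charges
$(1,1)$ and fermionic charge $2$. This leaves $m-n-k$ unchanged and makes $n=2$.
Fix a general value $z$ of the new parameter. The mirror of the new factor has
$F=1+x+z/x$ and $\omega=dx/(x^2+x+z)$. The residues of $\omega$ at the two points
of $Z$ are nonzero and opposite, so by (\ref{Gysin}) its class in twisted
cohomology is nonzero. By the K\"unneth formula, adding this factor does not
change the span of the periods as functions of $t$. Steps 1--3 now apply.
\end{proof}

\begin{example}
Consider a hypersurface of degree $6$ in
$\mathbf{WCP}^{6|2}_{(2,2,2,2,2,2,2|3,5)}$. Here $m=7$, $k=1$, $q=(3,5,6)$ and
$c_1=0$. The construction of \cite[Section 4]{GKKN} needs two independent
solutions of $3a+5b=6$ in nonnegative integers, and there is only one. There is
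no nef partition either, since $3$ is not a sum of bosonic weights. Theorem
\ref{mirror} gives a smooth projective mirror of dimension $7|4$. Its reduced
space compactifies the quotient by $\C^*$ of
\[
\sum_{i=1}^7y_i+\sum_{a=1}^3v_a=0,\qquad
(y_1\cdots y_7)^2=e^{-t}\,v_1^3v_2^5v_3^6 .
\]
The theorem likewise gives smooth mirrors of dimension $7|4$ in
\cite[Examples 4.1 and 4.2]{GKKN}, for every choice of the fermionic weights.
\end{example}

\section{\label{Relations}Period relations}

In this section, we will leave the toric setting and decide which periods have a
geometrical interpretation in terms of Calabi-Yau supermanifolds. We write
$F^\bullet$ for the Hodge filtration.

\begin{theorem}\label{periods}
Let $\mathcal X\to S$ be a smooth projective family of $N$-folds, $N\ge1$, over a
smooth irreducible variety. Let $c\ge0$, and let $\omega$ be an algebraic section
of $F^{N-c}H^N_{dR}(\mathcal X/S)$. The following hold over a dense open subset
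of $S$.
\begin{enumerate}
\item[(i)] There is an algebraic family of compact Calabi-Yau supermanifolds of
dimension $N+2\,|\,2c+2$ whose periods are exactly the periods of $\omega$.
\item[(ii)] If $c\ge1$, there is an algebraic family of projective Calabi-Yau
supermanifolds $(M_s,\Omega_s)$ of dimension $N|2c$, with maps
$f:(M_s)_\red\to X_s$, such that $f_*[\Omega_s]$ is Poincar\'e dual to $\omega_s$.
\end{enumerate}
Conversely, the periods of any algebraic family of compact Calabi-Yau
supermanifolds of dimension $N|2c$ are, over a dense open set, those of an
algebraic section of $F^{N-c}H^N_{dR}$ of the reduced family.
\end{theorem}

In all three statements, the superdimension is $2p-N$ with $p=N-c$. The proof
uses two lemmas. The first moves a class onto a thickened divisor.

\begin{lemma}\label{divisor}
Let $X$ be smooth and projective, and let $\alpha\in H_N(X,\C)$ vanish on
$F^{c+1}H^N(X)$. For each $\delta\in\{N,N+1\}$, there are a smooth divisor $D$ of
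dimension $\delta$ in a smooth projective variety, a morphism $f:D\to X$, and a
class $\ell\in H^{\delta-N}(D_c,\cK)$ with $f_*[\ell]=\alpha$. If $\delta=N+1$,
then $[\ell]$ and $\alpha$ have the same periods.
\end{lemma}

\begin{proof}
By duality, $\ell$ is the same as a linear functional on $H^N(\cO_{D_c})$, and
$[\ell]=\ell\circ\iota$. We construct it in three steps.

First, let $h$ be a very ample class on $X$, and let $h'$ be the hyperplane class
of $\PP^{N+1}$. Embed $X^+=X\times\PP^{N+1}$ in a projective space $\PP$, in
codimension at least two, with hyperplane class $h+h'$. Define
$\alpha^+\in H_N(X^+,\C)$ by
\[
\alpha^+\Big(\sum_ja_j\,h'^{\,j}\Big)=\sum_j\alpha\big(a_j(-h)^j\big).
\]
This class pushes forward to $\alpha$ and has the same periods. It vanishes on
$F^{c+1}$ and on multiples of $h+h'$. Let $X^+_c$ be the $c$-th infinitesimal
neighborhood of $X^+$ in $\PP$. By Theorem \ref{thick}(ii), we have
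$\alpha^+=\ell\circ\iota$ for some functional $\ell$ on $H^N(\cO_{X^+_c})$.

Second, blow up $X^+$ in $\PP$, with exceptional divisor $E$. The derived direct
image of $\cO(-jE)$ is the $j$-th power of the ideal of $X^+$, for $j\ge0$. Hence
$H^N(\cO_{X^+_c})=H^N(\cO_{E_c})$, and we may regard $\ell$ as a functional on the
latter space. The ring $H^*(E,\Z)$ is generated over $H^*(X^+,\Z)$ by
$c_1(\cO(E))$. This class is killed by $\iota$, because $\cO(E)$ is a line bundle
on $E_c$. The periods of $\ell\circ\iota$ on $E$ are therefore still those of
$\alpha$.

Third, note that $\dim E\ge N+1$. Cut the blowup by general hypersurfaces of large
degree until the intersection $D$ with $E$ has dimension $\delta$. At each step,
we cut a projective Cohen-Macaulay scheme of dimension greater than $N$ by a
sufficiently ample divisor $H$. By duality and Serre vanishing,
$H^N(\cO(-H))=0$ on that scheme. Thus $H^N(\cO_{E_c})\to H^N(\cO_{D_c})$ is
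injective, and $\ell$ extends. If $\delta=N+1$, the Lefschetz theorem gives
$H^N(E,\Z)=H^N(D,\Z)$, so no new periods appear.
\end{proof}

The second lemma turns a class in $H^1(\Ber)$ into a Calabi-Yau structure. It
uses the standard gluing of non-projected supermanifolds along a cocycle of
vector fields; compare \cite[Section 2.2]{Pol}.

\begin{lemma}\label{suspension}
Let $M$ be compact of dimension $d|2c$, and let $\beta\in H^1(M,\Ber_M)$ be even.
There is a compact Calabi-Yau supermanifold $(M',\Omega)$ of dimension
$d+1\,|\,2c+2$ with
\[
M'_\red=M_\red\times\PP^1,\qquad [\Omega]\doteq[\beta]\times[\PP^1].
\]
\end{lemma}

\begin{proof}
Represent $\beta$ by a cocycle $\beta_{ij}$ on an affine cover $\{U_i\}$. Adjoin
two odd coordinates $\theta$ and $\gamma$ to $M\times\PP^1$, so that the structure
sheaf becomes
\[
\big(\cO_M\oplus\Pi\Ber_M\big)\boxtimes\big(\cO_{\PP^1}\oplus\Pi K_{\PP^1}\big).
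\]
Here $\Pi$ reverses parity. Locally, $\theta=\Pi b$ and $\gamma=\Pi\,dz$, where
$b$ generates $\Ber_M$ and $z$ is a coordinate on $\PP^1$. The section
$\Omega=b\,D\theta\,dz\,D\gamma$ is independent of these choices and vanishes
nowhere.

Write $\beta_{ij}=f_{ij}b$, and reglue the pieces over the $U_i$ by
\[
z\longmapsto z+f_{ij}\,\theta\gamma ,
\]
leaving all other coordinates fixed. These automorphisms are defined over all of
$\PP^1$, since $\gamma\partial_z$ is its de Rham differential. They satisfy the
cocycle condition because $\theta^2=0$. Their Jacobian matrices are unipotent and
triangular, so they preserve $\Omega$. This defines $(M',\Omega)$.

The projection $M'\to M$ survives the regluing. Hence, for $a\in H^*(M_\red,\C)$,
the class $\iota(a\times1)$ is the pullback of $\iota(a)$. In degree $d+1$ it is
zero, so $[\Omega]$ vanishes on $H^{d+1}(M_\red)\times1$.

Let $u$ generate $H^2(\PP^1,\C)$. It is the coboundary of a generator $\kappa$ of
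$H^1(K_{\PP^1})$ in the analytic sequence $0\to\C\to\cO\to K\to0$. Represent
$\kappa$ by $d\varphi$, where $\varphi$ is a \v Cech $1$-cochain of functions whose
coboundary is $u$. Pull $\varphi$ back to $M'$ using the chart over each $U_i$.
Two such pullbacks differ by $\pm\beta_{ij}\,d\varphi$, which lies in the ideal
$(\theta\gamma)=\Ber_M\boxtimes K_{\PP^1}$. The coboundary of the pulled back
cochain is thus $u\pm\beta\boxtimes\kappa$, and
\[
\iota(1\times u)=\pm\,\beta\boxtimes\kappa\quad\text{in }H^2(\cO_{M'}).
\]
Multiplication by $\Omega$ identifies $(\theta\gamma)$ with the dualizing sheaf of
the submanifold $M\times\PP^1=\{\theta=\gamma=0\}$. For $a\in H^{d-1}(M_\red,\C)$,
compatibility of traces now gives
\[
[\Omega](a\times u)=\pm\Tr\big(\beta\,\iota(a)\big)\Tr(\kappa)\doteq[\beta](a).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
Consider first one fiber $X$. The class $\alpha$ Poincar\'e dual to $\omega$
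vanishes on $F^{c+1}H^N(X)$.

For (i), apply Lemma \ref{divisor} with $\delta=N+1$. Case (b) of Lemma
\ref{absorb} gives a compact $M$ of dimension $N+1\,|\,2c$ and an even class
$\beta\in H^1(M,\Ber_M)$ with the periods of $\alpha$. If $c=0$, simply take
$M=D$. Then apply Lemma \ref{suspension}. For (ii), apply Lemma \ref{divisor} with
$\delta=N$, and take the supermanifold $M(\ell)$ of case (a).

These constructions work in families. After shrinking $S$, all cohomology groups
involved form vector bundles and commute with base change. By Theorem
\ref{thick}(i), the maps $\iota$ are algebraic, and we may assume that they have
constant rank. The remaining choices are extensions of linear functionals, general
hypersurfaces and a \v Cech cocycle. They can be made over the function field of
$S$ and spread out. The maps of integral cohomology used above are flat, so the
periods agree as functions on $S$.

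For the converse, the ideal of nilpotents in the even part of $\cO_M$ has
vanishing $(c+1)$-st power. By Theorem \ref{thick}(i), the class $[\Omega]$ depends
algebraically on the parameters and vanishes on $F^{c+1}H^N$. Its Poincar\'e dual
therefore lies in $F^{N-c}H^N$.
\end{proof}

\begin{rem}
The supermanifold of Lemma \ref{suspension} is not projective if $[\beta]\ne0$.
Indeed, an ample class has the form $h+ju$ with $j\neq0$, and
$[\Omega]\big((h+ju)\,a\big)\doteq[\beta](a)$, so this class does not extend to
$M'$. The supermanifolds in (ii) are projective, but they may have periods besides
those of $\omega$. In the toric case, Theorem \ref{mirror} achieves both
projectivity and equality of the period spaces. We do not know whether this is
possible in general.
\end{rem}

\begin{rem}
Suppose that a rational Hodge substructure $V\subset H^N(X)$ lies in $F^c$. The
generalized Hodge conjecture predicts that the classes in $V^{N-c,c}$ come,
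through algebraic correspondences, from holomorphic top forms on varieties of
dimension $N-2c$. Theorem \ref{periods}(ii) is an unconditional counterpart, with
dimension replaced by superdimension. It uses no rationality and does not imply
that conjecture.
\end{rem}

\appendix
\section{Nilpotent thickenings and the Hodge filtration}

In this appendix, we will compare $\iota$ with the Hodge filtration. Part (i)
below is a consequence of the filtered Poincar\'e lemma \cite{BO}; compare the
bound in \cite[Theorem A]{PV}. Part (ii) uses the Kodaira vanishing theorem for
thickenings of Bhatt, Blickle, Lyubeznik, Singh and Zhang
\cite[Theorem 1.4]{BBLSZ}. For a smooth subvariety $X$ of a complex projective
space, with ideal $I$ and $X_s=V(I^{s+1})$, it states that
\begin{equation}\label{Kodaira}
H^j\big(X_s,\cO_{X_s}(-i)\big)=0\qquad\text{for } s\ge0,\ i\ge1,\ j<\dim X .
\end{equation}

\begin{theorem}\label{thick}
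Let $X$ be a smooth projective variety.
\begin{enumerate}
\item[(i)] Let $X\subset X'$ be a thickening whose ideal $J$ satisfies
$J^{c+1}=0$. Then $\iota:H^N(X,\C)\to H^N(\cO_{X'})$ factors through an
algebraically defined map on $H^N(X,\Omega_X^{\le c})=H^N(X,\C)/F^{c+1}$.
\item[(ii)] If $X'=X_c$ is taken in a projective space with hyperplane class $h$,
and $N\le\dim X$, then $\ker\iota\subset F^{c+1}+h\cdot H^{N-2}(X,\C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\widehat\Omega^\bullet$ be the de Rham complex of $X\times X'$ relative to
$X'$, completed along the diagonal copy of $X$. Let $\mathcal I$ be the ideal of
that copy. Locally, a retraction $X'\to X$ gives coordinates $\xi$ with
$\widehat\Omega^\bullet=\cO_{X'}[[\xi]][d\xi]$ and $\mathcal I=(J,\xi)$. Contraction
with the Euler field shows that $\widehat\Omega^\bullet$ resolves $\cO_{X'}$. It
also shows that the subcomplex with terms $\mathcal I^{c+1-i}\,\widehat\Omega^i$
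resolves $J^{c+1}=0$, where nonpositive powers of $\mathcal I$ mean the unit ideal.

The quotient complex is thus quasi-isomorphic to $\cO_{X'}$. Pulling back forms
from $X$ maps $\Omega_X^{\le c}$ to this quotient and extends the inclusion of the
constants. This gives the required map. The same construction applies to smooth
families.

(ii) Let $C\subset V\setminus0$ be the punctured affine cone over $X$. The
restriction map
\[
\big[\cO_V/I^{c+1}\to\Omega^1_V/I^c\Omega^1_V\to\dots\to\Omega^c_V/I\Omega^c_V\big]
\longrightarrow\Omega_C^{\le c}
\]
is a quasi-isomorphism on $V\setminus0$. Indeed, its kernel is filtered by exact
Koszul complexes of the conormal bundle. Taking $\C^*$-invariants gives a
quasi-isomorphism $\mathcal A^\bullet\to\mathcal P^{\le c}$ of complexes on $X$,
where
\[
\mathcal A^i=\textstyle\bigwedge^iV^*\otimes\cO_{X_{c-i}}(-i),\qquad
\mathcal P^i=(\Omega_C^i)^{\C^*}.
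\]
By (\ref{Kodaira}), $H^{N-i}(\mathcal A^i)=0$ for $i\ge1$. Hence
$H^N(\mathcal A^\bullet)\to H^N(\cO_{X_c})$ is injective, and any $a\in\ker\iota$
maps to zero in $H^N(\mathcal P^{\le c})$.

Contraction with the Euler field gives the exact sequence
\[
0\to\Omega_X^{\le c}\to\mathcal P^{\le c}\to\Omega_X^{\le c-1}[-1]\to0 .
\]
This is a truncation of the sequence of complexes which yields the Gysin sequence
of $C\to X$. Its connecting map $H^{N-2}/F^c\to H^N/F^{c+1}$ is therefore a
multiple of multiplication by $h$. The class of $a$ lies in its image, which
proves (ii).
\end{proof}

\end{document}
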